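# Exact periodic waves in two-component Bose–Einstein condensates beyond the Manakov limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study travelling waves in a repulsive two-component condensate with unequal interaction constants, masses and chemical potentials. A new exact periodic wave is obtained in a region of couplings that contains both miscible and immiscible condensates. At long wavelength it is a superlattice of alternating dark-bright and dark solitons. We prove that, outside an explicit set of couplings of measure zero, this wave and the known cnoidal waves are the only travelling waves with meromorphic densities. Applications to rubidium mixtures are discussed.

## Introduction

Counterflow in a two-component Bose–Einstein condensate produces dense periodic patterns [1,2]. To describe them, Kamchatnov [3] integrated the travelling-wave reduction of the Gross–Pitaevskii (GP) equations for equal interaction constants (the Manakov limit) and equal chemical potentials. The second restriction was removed by Kamchatnov and Sokolov [4]; see also [5,6]. The first is more serious, because it is what makes the equations integrable.

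For unequal constants, one family of exact periodic waves is known to exist without special relations between the couplings. In it both densities are linear in $\mathrm{sn}^2$ [7,8], and it includes the dark-bright lattices of ref. [9]. We call these *cnoidal waves*. To our knowledge, it has not been known whether any other such family exists.

In this Letter we construct a second family and prove that, for generic couplings, there is no third. The proof uses Eremenko's idea of counting the possible Laurent series [10], which has also been applied to the Ginzburg–Landau equations [11] and is close to the method used for the cubic Hénon–Heiles system in [12]. Positivity of the densities supplies the last step.

## Exact solution

We start from the one-dimensional GP equations

$$
i\hbar\,\partial_t\Psi_j+\frac{\hbar^2}{2m_j}\partial_x^2\Psi_j-\left(g_{j1}|\Psi_1|^2+g_{j2}|\Psi_2|^2\right)\Psi_j=0,\qquad j=1,2,
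$$

with $g_{11},g_{22}>0$ and $g_{12}=g_{21}>0$. A wave moving with velocity $V$ has the form

$$
\Psi_j=\frac{\hbar\,u_j(\xi)}{\sqrt{2m_jg_{jj}}}\exp\left[\frac{im_jV}{\hbar}\Big(x-\frac{Vt}{2}\Big)-\frac{i\hbar\mu_jt}{2m_j}\right],\qquad \xi=x-Vt .
$$

With $\rho_j=|u_j|^2$ we obtain

$$
u_j''=W_ju_j,\qquad W_1=\rho_1+a\rho_2-\mu_1,\qquad W_2=b\rho_1+\rho_2-\mu_2, \tag{1}
$$

where $a=m_1g_{12}/(m_2g_{22})$ and $b=m_2g_{12}/(m_1g_{11})$. The Manakov limit corresponds to $a=b=1$, and miscibility to $ab<1$. We assume $ab\ne1$ and define $\alpha,\beta$ by

$$
\alpha+a\beta=b\alpha+\beta=2,\qquad\text{so that}\qquad \alpha=\frac{2(1-a)}{1-ab},\quad \beta=\frac{2(1-b)}{1-ab}. \tag{2}
$$

The currents $J_j=\mathrm{Im}(\bar u_ju_j')$ are constant, and the densities satisfy

$$
\frac{\rho_j''}{2\rho_j}-\frac{\rho_j'^2}{4\rho_j^2}-\frac{J_j^2}{\rho_j^2}=W_j . \tag{3}
$$

Conversely, positive solutions of (3) give solutions $u_j=\sqrt{\rho_j}\exp(iJ_j\int d\xi/\rho_j)$ of (1). Multiplying (3) by $\rho_j^2$ and differentiating, we get

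$$
\rho_j'''=4W_j\rho_j'+2W_j'\rho_j . \tag{4}
$$

These equations have the energy integral

$$
H=b(\rho_1''-3\rho_1^2+4\mu_1\rho_1)+a(\rho_2''-3\rho_2^2+4\mu_2\rho_2)-6ab\rho_1\rho_2 . \tag{5}
$$

The cnoidal waves, together with their soliton limit $m=1$, are

$$
\rho_1=c_1+\alpha mk^2\mathrm{sn}^2(k\xi,m),\qquad \rho_2=c_2+\beta mk^2\mathrm{sn}^2(k\xi,m). \tag{6}
$$

The admissible constants $c_j$ are given in [8].

We now look for a solution of a different form,

$$
\rho_1=D-\alpha f-\frac{2C}{f^2},\qquad \rho_2=-\beta f,\qquad f'^2=R(f)\equiv-4f^3+\kappa f^2-C, \tag{7}
$$

with $C>0$ and $\beta\neq0$. For $j=2$ the left-hand side of (3) equals $-2f+\kappa/4+(C/4-J_2^2/\beta^2)/f^2$, while $W_2=bD-\mu_2-2f-2bC/f^2$. Hence this equation holds exactly when

$$
\mu_2=bD-\kappa/4,\qquad J_2^2=\tfrac14\beta^2(1+8b)C. \tag{8}
$$

The current of the second component thus compensates the term $2bC/f^2$ for any $b$. This is why no tuning of the couplings is needed.

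For $j=1$ we write $W_1=\nu-2f-2C/f^2$, where $\nu=D-\mu_1$. After division by $f'$, eq. (4) becomes

$$
R\,\partial_f^3\rho_1+\tfrac32R_f\,\partial_f^2\rho_1+\left(\tfrac12R_{ff}-4W_1\right)\partial_f\rho_1-2\rho_1\partial_fW_1=0 .
$$

The terms with $f$, $f^{-2}$ and $f^{-5}$ cancel, leaving

$$
4D+\alpha(4\nu-\kappa)+8C(2\kappa-2\nu-D)f^{-3}=0 .
$$

Therefore (4) holds exactly when

$$
D=\frac{3\alpha\kappa}{2(\alpha-2)},\qquad \nu=\kappa-\frac D2,\qquad \mu_1=\frac32D-\kappa . \tag{9}
$$

The expression $2\rho_1\rho_1''-\rho_1'^2-4W_1\rho_1^2$ is then constant, and (3) requires it to be $4J_1^2$. It is a Laurent polynomial in $f$ with constant term $-4\nu D^2-9\alpha(8-\alpha)C$, so

$$
J_1^2=\frac{9\alpha(8-\alpha)}{16}\left[\frac{\alpha\kappa^3}{(\alpha-2)^3}-4C\right]. \tag{10}
$$

It remains to decide when this solution is physical. A nonconstant real $f$ without singularities exists precisely when $0<C<\kappa^3/108$. It oscillates between the two positive zeros of $R$ and, up to translation, equals

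$$
f=k^2\left[h-m\,\mathrm{sn}^2(k\xi,m)\right],\qquad k>0,\quad 0<m<1. \tag{11}
$$

The absence of a linear term in $R$ means $3h^2-2(1+m)h+m=0$. With $\Delta=\sqrt{1-m+m^2}$ we find

$$
h=\tfrac13(1+m+\Delta),\qquad \kappa=4k^2\Delta,\qquad C=4k^6h(h-m)(1-h). \tag{12}
$$

Since $f>0$, positivity of $\rho_2$ means $\beta<0$, that is, $\alpha>2$. At either turning point we have $\kappa=4f+C/f^2$, and therefore

$$
\rho_1=\frac{8-\alpha}{\alpha-2}\left(\alpha f+\frac{C}{2f^2}\right)
$$

there. Because $\rho_1$ is concave in $f$, it is nonnegative everywhere if and only if $\alpha\le8$. For $2<\alpha\le 8$ we also have $\alpha/(\alpha-2)^3\ge1/27$, so (10) gives a real current. At $\alpha=8$ this current vanishes and $\rho_1=2f'^2/f^2$; the first component is then the smooth real function $u_1=\sqrt2f'/f$.

We have proved the first result. *Equations (7)–(12) give an exact periodic wave, for every $V$, $k>0$, $0<m<1$ and either sign of each current, if and only if*

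$$
2<\alpha\le8,\qquad\text{equivalently}\qquad 0<\frac{a(b-1)}{1-a}\le\frac34 . \tag{13}
$$

Exchanging the components gives the corresponding wave for $2<\beta\le8$. In (6) the densities are related linearly, whereas in (7) they lie on a cubic curve, so the two families are distinct.

## Soliton superlattice

Let $m\to1$ at fixed $k$. Then $C\to0$, $\kappa\to4k^2$ and $D\to D_0=6\alpha k^2/(\alpha-2)$. Near a maximum of $f$ the wave tends to a dark-bright soliton,

$$
\rho_1=D_0-\frac{\alpha k^2}{\cosh^2k\xi},\qquad \rho_2=\frac{|\beta|k^2}{\cosh^2k\xi}.
$$

Near a minimum $\xi_*$ of $f$, the last equation in (7) gives $f\sqrt{\kappa/C}\to\cosh 2k(\xi-\xi_*)$. The term $2C/f^2$ stays finite there, and

$$
\rho_1\to D_0-\frac{8k^2}{\cosh^2 2k(\xi-\xi_*)},\qquad \rho_2\to0 .
$$

This is a one-component dark soliton of exactly half the width. Each period contains one soliton of each kind, so we call (7) the *superlattice wave*. The bound $\alpha\le8$ says that the depth $8k^2$ of the narrow soliton cannot exceed the background $D_0$.

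## Poles of the densities

By a *meromorphic wave* we mean a solution of (1) on the whole real axis whose densities are not identically zero, are not both constant, and extend to meromorphic functions of complex $\xi$. This covers all densities that are rational expressions in exponential, elliptic or theta functions with arguments linear in $\xi$. It covers the solution of ref. [3], whose components solve a Lamé equation. Neither periodicity nor boundedness is assumed. By (3), if one density is constant then so is the other, so both are nonconstant.

We call the couplings *nonresonant* if

$$
ab\ne1,\qquad 1+8a\ne n^2,\qquad 1+8b\ne n^2,\qquad \alpha+\beta\ne2+\tfrac12n(n-3) \tag{14}
$$

for all positive integers $n$. This removes countably many curves from the quadrant $a,b>0$. It implies $a\ne1$, $b\ne1$ and $\alpha\beta\ne0$.

The second result is the following. *For nonresonant repulsive couplings, every meromorphic wave is, up to translation and exchange of the components, either a cnoidal wave (6) with $0<m\le1$ or a superlattice wave (7)–(13).* The proof occupies this section and the next.

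We first list the possible poles. Let $s$ be the distance in $\xi$ from a given complex point. If $\rho_j\simeq cs^l$, then (3) gives

$$
W_j=\frac{l(l-2)}{4s^2}-\frac{J_j^2}{\rho_j^2}+O(1/s), \tag{15}
$$

and $W_j$ is regular when $l=0$. In particular, $W_j$ has exactly a double pole at every pole of $\rho_j$.

Suppose both densities have a pole. Since $ab\ne1$, their orders are at most two, and at least one order equals two. The orders $(2,1)$ would give $\rho_1\simeq2/s^2$ and $2b=3/4$, which is excluded by (14). The orders $(1,2)$ are excluded in the same way. Hence both poles are double, and their coefficients satisfy (2).

Suppose only $\rho_1$ has a pole. Then $\rho_1\simeq2/s^2$ and $W_2\simeq2b/s^2$, so $\rho_2$ vanishes. A zero of order $l\ge2$ would require $J_2=0$ and $1+8b=(l-1)^2$. Thus the zero is simple, and $2b=-1/4-J_2^2/c^2$, which forces $J_2\ne0$. Altogether there are five types of poles:

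$$
\begin{aligned}
O:&\quad \rho_1\simeq\alpha/s^2,&&\rho_2\simeq\beta/s^2;\\
A_\pm:&\quad \rho_1\simeq2/s^2,&&\rho_2\simeq cs,&&c=\pm2iJ_2/\sqrt{1+8b};\\
B_\pm:&\quad \rho_2\simeq2/s^2,&&\rho_1\simeq cs,&&c=\pm2iJ_1/\sqrt{1+8a}.
\end{aligned} \tag{16}
$$

For given $\mu_j$, $J_j$ and $H$, each type has at most one Laurent series. To see this, suppose there are two, and write $\tilde\rho_j=\rho_j(1+\varepsilon_js^n+\dots)$ with $n\ge1$ and $(\varepsilon_1,\varepsilon_2)\ne(0,0)$. For the types $A_\pm$, the terms $s^{n-2}$ in the difference of eqs. (3) give

$$
(n-4)(n+1)\varepsilon_1=0,\qquad (n^2-1-8b)\varepsilon_2=4b\varepsilon_1 .
$$

By (14), $n=4$ and $\varepsilon_1\ne0$. Letting $s\to0$ in the difference of the integrals (5), we get $\tilde H-H=-20b\varepsilon_1\neq0$, a contradiction. The types $B_\pm$ are symmetric. For type $O$ we get

$$
\frac{n(n-3)}2\begin{pmatrix}\varepsilon_1\\ \varepsilon_2\end{pmatrix}=\begin{pmatrix}\alpha&a\beta\\ b\alpha&\beta\end{pmatrix}\begin{pmatrix}\varepsilon_1\\ \varepsilon_2\end{pmatrix}.
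$$

The eigenvalues are $2$ and $\alpha+\beta-2$. By (14), $n=4$, $\alpha+\beta\ne4$ and $\varepsilon_1=\varepsilon_2$. Then $\tilde H-H=-10(4-\alpha-\beta)\varepsilon_1\ne0$, again a contradiction.

Consequently, two poles of the same type differ by a common period of the densities. If $\Lambda$ is the discrete group of these periods, there are at most five poles modulo $\Lambda$. The equations are invariant under $s\to-s$, so uniqueness also shows that the densities are even about a pole of type $O$.

We need a few more coefficients at $A_\pm$. Put $\rho_1=2s^{-2}(1+d_1s+\dots)$ and $\rho_2=cs(1+d_2s+\dots)$. The terms $1/s$ in (3) give $-d_1=2d_1$ and $-4bd_2=2bd_1$, so $d_1=d_2=0$. If $W_1=2s^{-2}+w_0+w_1s+\dots$, the terms $s^{-2}$ in (4) give $12w_1=0$. Thus no pole has a residue, and

$$
\rho_2''=0\quad\text{and}\quad W_1\ \text{has no term linear in }s\qquad\text{at }A_\pm . \tag{17}
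$$

The symmetric statement holds at $B_\pm$.

Next we show that, for any $r>0$, the densities are bounded at distances greater than $r$ from the poles. We use Zalcman's rescaling method [13]. Put $G=(|\rho_1|+|\rho_2|)^{1/2}$ and suppose that $G(\xi_n)\to\infty$ at such points. Let $\eta_n$ maximize $(r-|\eta-\xi_n|)G(\eta)$ in the disc $|\eta-\xi_n|\le r$. Set $G_n=G(\eta_n)$ and $r_n=r-|\eta_n-\xi_n|$. Then $r_nG_n\to\infty$, and $G\le2G_n$ for $|\eta-\eta_n|\le r_n/2$.

The functions $G_n^{-2}\rho_j(\eta_n+s/G_n)$ are therefore uniformly bounded on discs that exhaust the plane. By the theorems of Montel and Liouville, a subsequence converges to constants $R_j$ with $|R_1|+|R_2|=1$. Multiplying (3) by $\rho_j^2/G_n^6$ and passing to the limit gives

$$
(R_1+aR_2)R_1^2=(bR_1+R_2)R_2^2=0,
$$

which is impossible for $ab\ne1$.

Let $\wp$ be the Weierstrass function of $\Lambda$. If $\Lambda$ has rank one or zero, we mean its trigonometric or rational degeneration. Subtract from $\rho_j$ the appropriate multiple of a translate of $\wp$ for each class of poles. The remainder is entire and bounded, hence constant. So each density is a constant plus at most three such terms.

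## Completeness of the solutions

The densities are real on the real axis, and $c$ in (16) is imaginary. Complex conjugation therefore exchanges $A_+$ with $A_-$ and $B_+$ with $B_-$, so these poles occur in pairs.

If a pole of type $O$ is present, we take it as the centre of symmetry $\xi_0$. By uniqueness, $\bar\xi_0\equiv\xi_0$ modulo $\Lambda$. If it is absent, both pairs $A_\pm$ and $B_\pm$ are present, since neither density is constant. We then take for $\xi_0$ the real midpoint of two conjugate poles $A_\pm$. Reflection changes the sign of $c$, so uniqueness shows that the densities are again even about $\xi_0$.

In both cases $w=\wp(\xi-\xi_0)$ is real on the real axis and satisfies $w'^2=Q(w)$, where $Q$ is a real cubic with leading coefficient 4. The addition theorem gives

$$
\rho_1=\alpha w+U_A+\text{const},\qquad \rho_2=\beta w+U_B+\text{const},\qquad U_A=\frac{Q'(w_A)}{w-w_A}+\frac{2Q(w_A)}{(w-w_A)^2}. \tag{18}
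$$

Here $w_A$ is the common, and hence real, value of $w$ at $A_\pm$, and $U_B$ is defined likewise. Terms that belong to absent poles are omitted. Since $c^2=(d\rho_2/dw)^2Q(w_A)$ is negative, we have $Q(w_A)<0$, and similarly $Q(w_B)<0$.

When $O$ is present, $w$ has no pole on the real axis. Then $Q$ has three real zeros, counted with multiplicity, and $w$ moves between the two smallest.

If $O$ is the only pole, (18) is the cnoidal wave (6). If the poles are $O$ and $A_\pm$, then $\rho_2=\beta(w-w_A)$, and (17) gives $Q'(w_A)=0$. With $f=w_A-w$ and $C=-Q(w_A)>0$ we obtain exactly (7), which was solved completely above. The poles $O$ and $B_\pm$ give the same wave with the components exchanged.

It remains to show that $A_\pm$ and $B_\pm$ cannot occur together. Exchanging the components if necessary, let $\sigma=w_A-w_B>0$ and $z=(w-w_B)/\sigma$. Then $z'^2=P(z)$, where $P$ is a cubic with leading coefficient $4\sigma$. Define real numbers $P_A,P_B,p,q$ by

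$$
P(1)=P_A<0,\quad P'(1)=4P_A(1-p),\quad P(0)=P_B<0,\quad P'(0)=-4P_B(1-q).
$$

These four values determine the cubic, and in particular

$$
2\sigma=(2q-1)P_B-(2p-1)P_A,\qquad \tfrac12P''(1)=(5-8p)P_A+(4q-1)P_B . \tag{19}
$$

We also put

$$
M=1+2pq,\qquad N=(1-p)(1-q).
$$

Since $\rho_1$ vanishes at $z=0$ and $\rho_2$ vanishes at $z=1$, eqs. (18) become

$$
\begin{aligned}
\rho_1&=z\left[\alpha\sigma+2P_A\left(\frac{2p-1}{1-z}+\frac1{(1-z)^2}\right)\right],\\
\rho_2&=(1-z)\left[-\beta\sigma+2P_B\left(\frac{2q-1}{z}+\frac1{z^2}\right)\right].
\end{aligned} \tag{20}
$$

Using $\rho''=P\rho_{zz}+P'\rho_z/2$, the first condition in (17) and its counterpart at $B_\pm$ give

$$
\alpha\sigma(1-q)=2P_AM,\qquad -\beta\sigma(1-p)=2P_BM . \tag{21}
$$

If $O$ is absent, the terms with $\alpha$ and $\beta$ are omitted from (20) and (21), so $M=0$. At the real point $\xi_0$ we have $z=\infty$, and the densities equal $-2P_A(2p-1)$ and $-2P_B(2q-1)$. Their nonnegativity requires $p,q\ge1/2$, which contradicts $M=0$.

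Now let all five poles be present. If $M=0$, then (21) gives $p=q=1$ and $M=3$, which is absurd. Hence $M\ne0$ and, by (21), $N\ne0$. We shall show that positivity requires $MN<0$, whereas the equations require $MN>0$.

Let $z_1<z_2\le z_3$ be the zeros of $P$. The wave moves in the interval $[z_1,z_2]$, which contains neither 0 nor 1, and $z_3>1$. Put $\zeta=1-1/z$ and $\zeta_i=1-1/z_i$, so that $0<\zeta_3<1$. Evaluating $P'/P$ at 0 and 1 gives

$$
4q=1+\sum_{i=1}^3\zeta_i,\qquad 4p=1+\sum_{i=1}^3\zeta_i^{-1}.
$$

Equations (20) and (21) give

$$
\begin{aligned}
\rho_1&=2P_Az\left[\frac M{1-q}+(1-\zeta^{-1})(2p-\zeta^{-1})\right],\\
\rho_2&=2P_B(1-z)\left[\frac M{1-p}+(1-\zeta)(2q-\zeta)\right].
\end{aligned} \tag{22}
$$

The interval has three possible positions.

(i) If $z_1>1$, all $\zeta_i$ lie in $(0,1)$, so $p>1>q>0$. Then (21) gives $\alpha,\beta<0$, which contradicts (2).

(ii) If $z_2<0$, all $\zeta_i$ are positive. Thus $p,q>0$, and $pq\ge1$ by the Cauchy–Schwarz inequality. Along the wave $\zeta>1$, so $(1-\zeta^{-1})(2p-\zeta^{-1})<2p$. If $q>1$, then $M/(1-q)<-2p$, and (22) makes $\rho_1$ negative. Hence $q<1<p$, which gives $M>0$ and $N<0$.

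(iii) If $0<z_1<z_2<1$, then $\zeta_1<\zeta_2<0$ and $q<1/2$. Moreover,

$$
2q-\zeta_1=\tfrac12(1+\zeta_3+\zeta_2-\zeta_1)>0,\qquad 2p-\zeta_2^{-1}=\tfrac12(1+\zeta_3^{-1}+\zeta_1^{-1}-\zeta_2^{-1})>0 .
$$

Nonnegativity of $\rho_2$ at $z_1$ and of $\rho_1$ at $z_2$ requires $M/(1-p)<0$ and $M/(1-q)<0$. Hence $M<0$ and $N>0$.

Thus $MN<0$ for any physical wave.

We now use the second condition in (17). Near the pole $A_+$, at $\xi=\xi_0+v+s$,

$$
W_1=2\wp(s)+2\wp(v+s)+2\wp(2v+s)+aU_B+\text{const}.
$$

The duplication formula reads $2\wp(v)+\wp(2v)=\wp''(v)^2/4\wp'(v)^2$. Its right-hand side, written in terms of $z$, is $P'^2/16P$. Differentiating in $v$, we see that the linear term of $W_1$ vanishes if and only if

$$
\frac{d}{dz}\left(\frac{P'^2}{16P}+aU_B\right)=0\qquad\text{at }z=1 .
$$

By (19), this condition and its counterpart at $B_\pm$ are

$$
\begin{aligned}
4aqP_B&=(1-p)\left[(1-4p^2)P_A+(4q-1)P_B\right],\\
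4bpP_A&=(1-q)\left[(1-4q^2)P_B+(4p-1)P_A\right].
\end{aligned} \tag{23}
$$

From (2) we have $(1-b)\alpha=(1-a)\beta$. Together with (21), this allows us to define

$$
\delta=\frac{(a-1)P_B}{1-p}=\frac{(1-b)P_A}{1-q}\neq0 .
$$

Eliminating $a,b,\alpha,\beta,\sigma$ from (23) and from $\alpha+a\beta=2$, we obtain

$$
\begin{aligned}
4q(1-p)\delta&=(1-p)(1-4p^2)P_A-(1-p+4pq)P_B,\\
4p(1-q)\delta&=(1-q+4pq)P_A-(1-q)(1-4q^2)P_B,\\
2MN\delta&=(1-p)(1+2p)(1+q)P_A-(1-q)(1+2q)(1+p)P_B .
\end{aligned}
$$

Multiply these equations by $(1-q)(1+2q)$, $(1-p)(1+2p)$ and $-2(N+pq)$, respectively, and add them. Both $P_A$ and $P_B$ cancel, and

$$
4N\delta\left[p(1+2p)+q(1+2q)-M(N+pq)\right]=0 .
$$

Substituting $pq=(M-1)/2$ and $p+q=1+pq-N$, we arrive at

$$
3MN=2N^2-3N+3>0 .
$$

This contradicts $MN<0$ and completes the proof.

## Discussion

For the states $|1,0\rangle$ and $|2,0\rangle$ of $^{87}$Rb, the predicted scattering lengths are $a_{11}=100.9$, $a_{12}=98.9$ and $a_{22}=94.9$ Bohr radii [14]. They give $\alpha\approx3.92$ and $\beta\approx-1.84$, so both (13) and (14) hold. This slightly immiscible mixture therefore supports the superlattice wave, and our list of its meromorphic waves is complete. A miscible example with equal masses is $g_{11}:g_{12}:g_{22}=5:6:12$, for which $\alpha=5/2$ and $\beta=-1$.

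The scattering lengths quoted in [3] for the counterflow experiments satisfy $a_{12}=a_{22}\neq a_{11}$ and lie on the resonant line $a=1$. Here the answer is negative: *for $a=1$ and $b\ne1,\,3/8$, no two-component wave has nonconstant elliptic densities.*

Indeed, $\alpha=0$ and $a,b\ne3/8$, so the densities have no common pole. At a pole of $\rho_2$, eq. (15) allows $\rho_1$ a zero of order 1 or 4. If $\rho_1\simeq cs$, the counterpart of (17) shows that $W_1=W_2+(1-b)\rho_1+\text{const}$ has the linear coefficient $w_1=(1-b)c\ne0$. But the terms linear in $s$ in (4) require $6w_1c=0$. The zero is therefore fourfold, and $\rho_1\rho_2^2$ is regular there. At a pole of $\rho_1$, this product equals $2c^2<0$ if the zero of $\rho_2$ is simple, and vanishes otherwise. It is thus an elliptic function without poles, equal to a nonpositive constant, which is impossible.

The potential $W_1$ of the superlattice wave has three double poles per cell and belongs to the known elliptic finite-gap potentials of ref. [15]. Finite-gap potentials were used for the Manakov system in [5], where both components feel the same potential. In (7) the two potentials differ, and the difference is balanced by the current (8).

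The classification also shows how special the solutions of refs. [3,4] are. For nonresonant couplings, no meromorphic wave has two incommensurate periods or describes a soliton on an oscillating background. Some exceptional set is therefore unavoidable. The known integrable cases of (1), namely $(a,b)=(1,1)$, $(3,3)$, $(3/8,3)$, $(3/8,6)$ and their mirror images [16], all lie on the curves removed in (14).

## Conclusion

We have obtained an exact periodic wave of the two-component GP equations with unequal repulsive couplings, together with its sharp existence condition (13). For all couplings satisfying (14), it and the cnoidal waves exhaust the travelling waves with meromorphic densities. The resonant curves, apart from the elliptic waves on the line discussed above, have not been classified here, and the stability of the new wave remains open.

The construction extends to any number of components. Let $W_j=\sum_lG_{jl}\rho_l-\mu_j$ with $G_{jl}>0$ and $G_{jj}=1$, and let $\sum_lG_{jl}\alpha_l=2$ for every $j$. If $2<\alpha_1\le8$ and all other $\alpha_j$ are negative, the same calculation gives an exact wave: $\rho_1$ is given by (7) with $\alpha=\alpha_1$, while $\rho_j=-\alpha_jf$ and $J_j^2=\alpha_j^2(1+8G_{j1})C/4$ for $j\ge2$.
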